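\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\GG}{\mathbf G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
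\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title{K-stability of Peskine sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general trivector in ten variables defines a smooth Fano sixfold of index $3$
and degree $15$ in $\bP^9$, its Peskine variety. We prove that the general
Peskine sixfold is K-stable, so that it carries a K\"ahler--Einstein metric. The
same holds for the general member of every Noether--Lefschetz divisor of this
family. Both statements follow from the K-stability of one singular member, on
which the group $\PSL(2,\bF_{11})$ acts. We also show that Peskine varieties
give a component of the K-moduli space that is birational to the moduli space of
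Debarre--Voisin fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety with finite automorphism group has a K\"ahler--Einstein metric
exactly when it is K-stable (see \cite{LXZ} and the references there). Deciding
this condition for explicit varieties is a central problem of the subject. In
higher dimension it is often difficult even for the general member of a family;
Xu and Zhuang survey the question in \cite[Section~2.1]{XZ}.

Fano varieties of K3 type are of particular interest, because their K-moduli
spaces can be compared with moduli spaces of hyperk\"ahler manifolds. Smooth
cubic fourfolds are K-stable by a theorem of Liu \cite{Liu}. General
Gushel--Mukai manifolds, which correspond to double EPW sextics, are K-stable by
work of Liu and Wang \cite{LW}.

We treat here the Fano sixfolds attached to the hyperk\"ahler fourfolds of
Debarre and Voisin \cite{DV}. Let $V$ be a complex vector space of dimension
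$10$ and let $\sigma\in\bw3V^\vee$. The \emph{Peskine variety} of $\sigma$ is
\[
X_\sigma\coloneqq\{[x]\in\bP(V)\mid \operatorname{rk}\sigma(x,-,-)\le6\}.
\]
For general $\sigma$ it is a smooth Fano sixfold of Picard number one. Its
cohomology contains three copies of the primitive second cohomology of the
Debarre--Voisin fourfold of $\sigma$ \cite{BFM,BS}. We say that $\sigma$ has
\emph{discriminant $d$} if that fourfold is smooth and its period lies on the
Heegner divisor $\cD_d$. The values that occur are
\begin{equation}\label{eq:disc}\tag{$*$}
d\ge24,\qquad d\equiv0,2,6,8,10,18\pmod{22}.
\end{equation}
Song \cite{Song} found a trivector $\sigma_0$, invariant under
$\GG\coloneqq\PSL(2,\bF_{11})$, that has all these discriminants at once.

To our knowledge, no Peskine variety was known to be K-stable. Our results are
as follows.

\begin{theorem}\leavevmode
\begin{enumerate}
\item (Proposition~\ref{prop:stable}) The variety $X_{\sigma_0}$ is a K-stable
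Fano sixfold with canonical Gorenstein singularities.
\item (Corollary~\ref{cor:general}) A general Peskine sixfold is K-stable and
admits a K\"ahler--Einstein metric.
\item (Corollary~\ref{cor:general}) For every $d$ satisfying \eqref{eq:disc},
the Peskine variety of a general trivector of discriminant $d$ is K-stable.
\item (Corollary~\ref{cor:moduli}) The K-stable Peskine varieties form an open
subset of the K-moduli space. Its closure is an irreducible component of
dimension $20$, birational to the moduli space $\cM_{22}^{(2)}$ of fourfolds of
$\mathrm{K3}^{[2]}$-type with a polarization of square $22$ and
divisibility~$2$.
\end{enumerate}
\end{theorem}

We do not prove that \emph{every} smooth Peskine sixfold is K-stable.

Tian's criterion does not apply to $X_{\sigma_0}$: there is a $\GG$-invariant
quadric section, so the equivariant $\alpha$-invariant is at most $2/3$. We
argue instead as follows. An invariant destabilizing valuation produces a log
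canonical pair whose set of log canonical centers is $\GG$-invariant. The orbit
of a center of codimension two meets a general surface section in at least six
points, and an estimate at these six points simultaneously rules it out
(Section~\ref{sec:surface}). Divisorial centers are easier. A minimal center of
smaller dimension would be birational to one of the two Fano threefolds with a
$\GG$-action, and a character computation rules this out
(Section~\ref{sec:threefolds}).

Several of these ideas come from earlier work. The reduction to a surface of
Picard number one is due to Abban and Zhuang \cite{AZ1,AZ2}. Invariant linear
systems replace basis type divisors as in \cite{Zhu}, and the device of making a
basis contain a general divisor appears in \cite{BLX}. The study of invariant
minimal centers through representation theory follows Cheltsov and Shramov
\cite{CS}. The facts about $\sigma_0$ that we take from \cite{Song} were partly
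obtained there by computer algebra; we need no further computer calculation.

\subsection*{Notation}
We work over $\bC$ and write $H$ for the hyperplane class and
$x_+\coloneqq\max(x,0)$. A divisorial valuation is the order of vanishing along
a prime divisor on a birational model, and $A(v)$ is its log discrepancy.

Let $\varphi$ be the minimum of finitely many divisorial valuations on a normal
projective variety $Y\subset\bP(V)$. It defines a filtration on each
$H^0(Y,kH)$. Let $\wt_k(\varphi)$ be the maximum of $\sum_i\varphi(s_i)$ over
all bases $(s_i)$ of this space; it is attained by the bases compatible with the
filtration. Following \cite{BJ}, we put
\[
S_k(\varphi)\coloneqq\frac{\wt_k(\varphi)}{k\,h^0(Y,kH)},\qquad
S(\varphi)\coloneqq\lim_{k\to\infty}S_k(\varphi).
\]
These invariants are always taken with respect to $H$, not $-K_Y$.

\section{Peskine varieties}

Let $\cQ\coloneqq(V\otimes\cO)/\cO(-1)$ be the quotient bundle of rank $9$ on
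$\bP(V)$. A trivector $\sigma$ gives a skew-symmetric map $\cQ\to\cQ^\vee(1)$,
and $X_\sigma$ is the scheme defined by its Pfaffians of size $8$. Let
$\cU\subset\bP(\bw3V^\vee)$ be the open set where $X_\sigma$ has dimension $6$.
For $[\sigma]\in\cU$, the Buchsbaum--Eisenbud complex \cite{BE}
\begin{equation}\label{eq:BE}
0\longrightarrow\cO(-7)\longrightarrow\cQ(-4)\xrightarrow{\ \sigma\ }
\cQ^\vee(-3)\longrightarrow\cI_{X_\sigma}\longrightarrow0
\end{equation}
is exact. The $X_\sigma$ therefore form a flat family over $\cU$ of connected
Gorenstein schemes of degree $15$, with
\[
K_{X_\sigma}=-3H,\qquad H^0(X_\sigma,H)=V^\vee.
\]

From now on, $V$ is the irreducible representation of $\GG$ with the character
given in Table~\ref{tbl:char}. It is self-dual. We use the following results of
Song \cite[Theorem~1.1 and Sections~2, 4 and~6]{Song}.

\begin{theorem}[Song]\label{thm:song}
Up to a scalar, there is a unique nonzero $\GG$-invariant trivector
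$\sigma_0\in\bw3V^\vee$.
\begin{enumerate}
\item The scheme $X_{\sigma_0}$ has dimension $6$ and is smooth outside $55$
points. At these points $\sigma_0(x,-,-)$ has rank $4$, and the scheme defined
by the Pfaffians of size $6$ is reduced.
\item The trivector $\sigma_0$ has discriminant $d$ for all $d$ satisfying
\eqref{eq:disc}.
\item The trivectors with a smooth Debarre--Voisin fourfold are GIT stable, and
the period map embeds their quotient by $\PGL(V)$ as an open subset of the
period space of $\cM_{22}^{(2)}$.
\end{enumerate}
\end{theorem}

The last item refines a theorem of O'Grady \cite{OG}. We write
$X\coloneqq X_{\sigma_0}$.

Two elementary facts will be used repeatedly. Since $V$ is irreducible, every
nonempty $\GG$-invariant subset of $\bP(V)$ spans $\bP(V)$. Since $\GG$ is
simple of order divisible by $11$, it acts trivially on any set with fewer than
$11$ elements.

\begin{lemma}\label{lemma:canonical}
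The variety $X$ is Fano with canonical singularities, and $\Aut(X)$ is finite.
\end{lemma}
\begin{proof}
Near a singular point $x$, the skew form on $\cQ$ is the sum of a nondegenerate
block of size $4$ and a block of size $5$. By Theorem~\ref{thm:song}(1), the
entries of the second block generate the maximal ideal of $x$ in $\bP(V)$. They
embed the germ $(\bP(V),x)$ in $\bw2\bC^5$ as a smooth hypersurface, and $(X,x)$
is the intersection of this hypersurface with the cone over $\Gr(2,5)$.

The tangent cone of $X$ at $x$ is thus the cone over a hyperplane section of
$\Gr(2,5)$. Such a section is a smooth Fano variety or a Schubert divisor, and
in both cases the cone has rational singularities. Rational singularities are
preserved under small deformations \cite{Elk}, so $X$ has rational
singularities. As $X$ is Gorenstein, they are canonical.

The identity component $\Aut^0(X)$ lies in $\PGL(V)$ and fixes the $55$ singular
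points, which span $\bP(V)$. It is therefore a torus. It has at most $10$ weight
spaces in $V$, and $\GG$ permutes them, hence preserves each of them. There is
then only one weight space, and the torus is trivial.
\end{proof}

\begin{lemma}\label{lemma:section}
Let $\Sigma\subset X$ be a very general linear section of codimension $4$. Then
$\Sigma$ is a smooth surface with $K_\Sigma=H$ and $H^2=15$, and every curve on
$\Sigma$ is numerically equivalent to $aH$ for a positive integer $a$.
\end{lemma}
\begin{proof}
A general hyperplane section of $X$ is a smooth fivefold in $\bP^8$, so it has
$b_2=1$ by Barth's theorem \cite{Bar}. By the Lefschetz theorem, so does a
general threefold section. Adjunction gives $K_\Sigma=H$, so
$h^{2,0}(\Sigma)>0$. The Noether--Lefschetz theorem \cite[Section~3.3]{Voi} then
shows that $\Sigma$ has Picard number one. Finally, $H$ is numerically primitive
because $15$ is square-free.
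\end{proof}

\section{Six points on a surface section}\label{sec:surface}

We begin with two local inequalities. The first is well known.

\begin{lemma}\label{lemma:local}
Let $u$ be a divisorial valuation centered at a point $p$ of a smooth surface,
and put $A\coloneqq A(u)$.
\begin{enumerate}
\item If $C$ and $C'$ are curve germs with no common component, then
\[
(C\cdot C')_p\ge4\min\big(u(C),u(C')\big)^2/A^2.
\]
\item If $C$ is a reduced curve germ with delta invariant $\delta_p(C)$, and
$x\coloneqq(u(C)/A-1)_+$, then
\[
2\delta_p(C)\ge4x^2+2x.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that both curves pass through $p$. Let $\mathfrak a$ be
the ideal generated by their equations. Its multiplicity is $(C\cdot C')_p$,
which is at least $4/\lct(\mathfrak a)^2$ by \cite{dFEM}. It remains to note
that $\lct(\mathfrak a)\le A/u(\mathfrak a)$.

For (2), blow up the successive centers $p=p_1,\dots,p_r$ of $u$ until $u$
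becomes a divisor. Let $e_i$ be the value of $u$ on the maximal ideal of $p_i$,
and let $m_i$ be the multiplicity at $p_i$ of the strict transform of $C$. Then
\[
A=1+\sum e_i,\qquad u(C)=\sum e_im_i,\qquad
2\delta_p(C)\ge\sum m_i(m_i-1).
\]
Take two general smooth germs transverse to the last exceptional curve. Their
images have multiplicity $e_i$ at $p_i$. Hence both have value $\sum e_i^2$
under $u$, and their intersection number is also $\sum e_i^2$. Applying (1) to
them gives $\sum e_i^2\le A^2/4$. In particular $e_i\le A/2$.

Put $b_i\coloneqq(m_i-1)_+$, so that $m_i(m_i-1)=b_i^2+b_i$ and
$\sum e_ib_i\ge Ax$. The Cauchy--Schwarz inequality gives $\sum b_i^2\ge4x^2$,
and the bound on $e_i$ gives $\sum b_i\ge2x$.
\end{proof}

Set
\[
\kappa\coloneqq2-\sqrt{3/2}.
\]
Since $(11/9)^2<3/2$, we have $\kappa<7/9$.

\begin{proposition}\label{prop:surface}
Let $\Sigma$ be as in Lemma~\ref{lemma:section}. Let $u_1,\dots,u_6$ be
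divisorial valuations centered at six distinct points of $\Sigma$, all with the
same log discrepancy $A$, and put $\varphi\coloneqq\min_ju_j$. Then
$\varphi(s)\le2Ak$ for every nonzero $s\in H^0(\Sigma,kH)$, and
\[
S(\varphi)\le\kappa A.
\]
\end{proposition}
\begin{proof}
Write $\bar u\coloneqq\frac16\sum_ju_j$. We first show that
\begin{equation}\label{eq:average}
\bar u(C)\le2Aa\quad\text{for every effective divisor }C\equiv aH.
\end{equation}
Both sides are additive, so we may take $C$ integral. Suppose that
\eqref{eq:average} fails. The numbers $x_j\coloneqq(u_j(C)/A-1)_+$ then have
average greater than $2a-1$. Adjunction, Lemma~\ref{lemma:local}(2) and
convexity give
\[
15a(a+1)+2=2p_a(C)\ge\sum_j(4x_j^2+2x_j)>24(2a-1)^2+12(2a-1).
\]
This says that $81a^2-87a+10<0$, which is false for $a\ge1$. So
\eqref{eq:average} holds, and the first assertion follows.

Let $\rho\colon\Sigma'\to\Sigma$ be a smooth model on which each $u_j$ is a
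curve $F_j$, and put $D_t\coloneqq\rho^*H-tA\sum F_j$. We have
\[
S(\varphi)=\frac A{15}\int_0^2\vol(D_t)\,dt.
\]
Fix a rational number $t\in(0,2)$ such that $D_t$ is big, and put
$y\coloneqq2-t$. For $k$ large and divisible, view $|kD_t|$ as a subsystem of
$|kH|$ on $\Sigma$. Write it as the sum of a fixed curve $\Phi\equiv(1-q)kH$ and
a system $\cM\equiv qkH$ without fixed curves.

We have $u_j(\Phi)+u_j(\cM)\ge tAk$ for all $j$. By \eqref{eq:average},
\[
\bar u(\cM)\ge zAk,\qquad\text{where }z\coloneqq(2q-y)_+.
\]
By Lemma~\ref{lemma:local}(1) and convexity, the base points of $\cM$ contribute
at least $24z^2k^2$ to the intersection of two general members. The moving
self-intersection number of $|kD_t|$ is therefore at most $(15q^2-24z^2)k^2$.
Since $2q\le y+z$, the Cauchy--Schwarz inequality gives
\[
15q^2\le\tfrac{15}4(y+z)^2
\le\tfrac{15}4\big(\tfrac9{40}+\tfrac1{24}\big)\big(\tfrac{40}9y^2+24z^2\big)
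=\tfrac{40}9y^2+24z^2.
\]
The volume of a big divisor is its asymptotic moving self-intersection number
\cite[Theorem~11.4.11]{Laz}. Hence $\vol(D_t)\le\frac{40}9y^2$. By continuity
this holds for all $t\in[0,2]$. As $\vol(D_t)\le15$ too, we get
\[
S(\varphi)\le A\int_0^2\min\big(1,\tfrac8{27}y^2\big)\,dy
=A\Big(2-\tfrac23\sqrt{27/8}\Big)=\kappa A.\qedhere
\]
\end{proof}

We now transfer this estimate to $X$. For a divisorial valuation $w$ on $X$, let
$w^\GG$ be the minimum of its $\GG$-conjugates.

\begin{proposition}\label{prop:large}
Let $\cW$ be a countable set of divisorial valuations on $X$ whose centers have
dimension at least $4$, and let $\theta>\frac37\kappa$. There is an integer
$m_0$ such that
\[
S_m(w^\GG)\le\theta A(w)\quad\text{for all }w\in\cW\text{ and }m\ge m_0.
\]
\end{proposition}
\begin{proof}
For each $w\in\cW$, fix a resolution $\pi\colon\widetilde X\to X$ on which all
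conjugates of $w$ are divisors, and let $E$ be the union of these divisors.
Choose very general linear forms $\ell_1,\dots,\ell_4$ and put
\[
X_j\coloneqq X\cap\{\ell_1=\dots=\ell_j=0\},\qquad X_0=X,\qquad
\Sigma\coloneqq X_4.
\]
Since $\cW$ is countable, one choice is general for all these resolutions at
once, and Lemma~\ref{lemma:section} applies to $\Sigma$.

Fix $w\in\cW$ and put $A\coloneqq A(w)$. By Bertini's theorem and adjunction,
$\pi^{-1}(X_j)$ is a resolution of $X_j$, and $E\cap\pi^{-1}(X_j)$ is a nonempty
reduced divisor whose components have log discrepancy $A$ over $X_j$. Let
$\varphi_j$ be the minimum of the orders of vanishing along these components.
Thus $\varphi_0=w^\GG$.

In the exact sequence
\[
0\longrightarrow H^0(X_j,(k-1)H)\xrightarrow{\ \ell_{j+1}\ }H^0(X_j,kH)
\longrightarrow H^0(X_{j+1},kH),
\]
we have $\varphi_j(\ell_{j+1}s)=\varphi_j(s)$ and
$\varphi_{j+1}(s|_{X_{j+1}})\ge\varphi_j(s)$. Therefore
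$\wt_k(\varphi_j)\le\wt_{k-1}(\varphi_j)+\wt_k(\varphi_{j+1})$, and by induction
\begin{equation}\label{eq:slice}
\wt_m(w^\GG)\le\sum_{k=1}^m\binom{m-k+3}3\wt_k(\varphi_4).
\end{equation}

We claim that $\varphi_4\le2Ak$ on nonzero sections of $kH$, and that
$S(\varphi_4)\le\kappa A$. Suppose first that $\pi(E)$ has dimension $5$. Then
$A=1$, and $\varphi_4$ is at most the order of vanishing along a curve
$C\equiv aH$. This gives the stronger bounds $k$ and $1/3$.

Suppose next that $\pi(E)$ has dimension $4$. The group $\GG$ permutes its
components transitively. So either it is irreducible and spans $\bP^9$, or it
has at least $11$ components. In both cases its degree is at least $6$. It thus
meets $\Sigma$ in at least six distinct points, and a component of
$E\cap\pi^{-1}(\Sigma)$ lies over each of them. The claim now follows from
Proposition~\ref{prop:surface}.

Let $\varepsilon>0$. By \cite[Corollary~2.10]{BJ}, there is an integer $k_0$,
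depending only on $(\Sigma,H)$ and $\varepsilon$, such that
$S_k\le(1+\varepsilon)S$ for all $k\ge k_0$ and all linearly bounded filtrations
of the section ring. Hence
\[
\wt_k(\varphi_4)\le(1+\varepsilon)\kappa A\,k\,h^0(\Sigma,kH)
\quad\text{for }k\ge k_0.
\]
By the first half of the claim, the terms of \eqref{eq:slice} with $k<k_0$
contribute $A\cdot O(m^3)$, uniformly in $w$. Finally,
\[
\sum_{k=1}^m\binom{m-k+3}3k\,h^0(\Sigma,kH)\sim
\frac{15m^7}{12}\int_0^1(1-x)^3x^3\,dx=\frac{15m^7}{1680},
\]
while $m\,h^0(X,mH)\sim15m^7/720$. The ratio tends to $3/7$, so it suffices to
take $\varepsilon$ small.
\end{proof}

\section{Invariant log Fano subvarieties}\label{sec:threefolds}

We next exclude centers of small dimension. Let $V_5$ be an irreducible
representation of $\GG$ of dimension $5$, and let $U_6$ be an irreducible
representation of $\SL(2,\bF_{11})$ of dimension $6$. Then $\bw2U_6$ is the sum
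of an irreducible representation of $\GG$ of dimension $5$ and one of dimension
$10$. We call the latter $W$. It is self-dual and not isomorphic to $V$ (see
Appendix~\ref{sec:appendix}).

The group $\GG$ acts on two smooth Fano threefolds whose Picard group is
generated by the hyperplane class:
\begin{itemize}
\item the Klein cubic $Y_3\subset\bP(V_5)$, of index $2$;
\item the linear section $Y_{14}\coloneqq\Gr(2,U_6)\cap\bP(W)$, of index $1$.
\end{itemize}

\begin{theorem}[Prokhorov, Cheltsov--Shramov]\label{thm:PCS}
The group $\GG$ does not act faithfully on a rationally connected variety of
dimension at most $2$. A rationally connected $\GG$-Mori fiber space of
dimension $3$ with a faithful action is equivariantly isomorphic to $Y_3$ or
$Y_{14}$, up to an automorphism of $\GG$.
\end{theorem}

The classification up to equivariant birational equivalence is
\cite[Theorem~1.5]{Pro}; the statement for surfaces is recalled in the
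introduction of that paper. The birational equivalence is an isomorphism because
both threefolds are $\GG$-birationally superrigid \cite[Appendix~A]{CS}.

\begin{proposition}\label{prop:small}
There is no normal irreducible $\GG$-invariant subvariety $Z\subset\bP(V)$ of
dimension at most $3$ carrying a klt pair $(Z,\Delta)$ with
\[
K_Z+\Delta\sim_\bQ-cH\quad\text{and}\quad c>2/5.
\]
\end{proposition}
\begin{proof}
Suppose that $Z$ exists. Replacing $\Delta$ by the average of its translates, we
may assume that it is $\GG$-invariant. The variety $Z$ is rationally connected
\cite{Zha}. The action on $Z$ is faithful, since $\GG$ is simple and fixes no
point of $\bP(V)$. Hence $\dim Z=3$.

We use the equivariant minimal model program \cite{ProMMP}. Running it over $Z$
on an equivariant resolution gives a birational morphism $f\colon Z'\to Z$ with
$Z'$ terminal and $\GG\bQ$-factorial and with $K_{Z'}$ nef over $Z$. Write
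$K_{Z'}+\Delta'=f^*(K_Z+\Delta)$. By the negativity lemma, $\Delta'$ is
effective. The absolute program for $Z'$ gives a birational contraction
$Z'\dashrightarrow Y$ to a $\GG$-Mori fiber space. By Theorem~\ref{thm:PCS}, $Y$
is $Y_3$ or $Y_{14}$.

The hyperplane sections of $Z$ have as strict transform a $\GG$-invariant linear
system in $|\cO_Y(e)|$, for some $e\ge1$. Pushing forward the relation
$K_{Z'}+\Delta'+cf^*H\sim_\bQ0$ shows that $ce$ is at most the index of $Y$.
Since $c>2/5$, we get $e\le4$ for $Y_3$ and $e\le2$ for $Y_{14}$.

As $Z$ spans $\bP(V)$, this linear system is equivariantly isomorphic to
$\bP(V^\vee)$. The group $\GG$ is perfect, so $V^\vee\simeq V$ is a
subrepresentation of $H^0(Y,\cO_Y(e))$. Twisting by an automorphism of $\GG$
does not change the character of $V$. Both threefolds are projectively normal,
so $V$ occurs in $\Sym^eV_5^\vee$ with $e\le4$ or in $\Sym^eW$ with $e\le2$.
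This contradicts Lemma~\ref{lemma:char}.
\end{proof}

\section{K-stability}

We use Zhuang's equivariant criterion \cite[Corollary~4.14]{Zhu}. Since
$-K_X=3H$, it says that $X$ is K-polystable if $A(v)>3S(v)$ for every
$\GG$-invariant divisorial valuation $v$ on $X$.

\begin{proposition}\label{prop:stable}
The variety $X$ is K-stable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:canonical}, it suffices to prove that $X$ is K-polystable.
Suppose that some $\GG$-invariant divisorial valuation $v$ satisfies
$A(v)\le3S(v)$.

\smallskip\noindent\emph{Step 1: an invariant boundary.}
Put $R_k\coloneqq H^0(X,kH)$ and $N_k\coloneqq\dim R_k$. The subspaces
$F^\lambda R_k\coloneqq\{s\mid v(s)\ge\lambda\}$ are $\GG$-invariant. Choose a
linear form $\ell$ with $v(\ell)=0$. Multiplication by $\ell$ is injective on
the graded pieces of this filtration, so
\[
n_{k,\lambda}\coloneqq\dim\gr_F^\lambda R_k-\dim\gr_F^\lambda R_{k-1}\ge0.
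\]
By induction on $m$, the space $R_m$ has a basis compatible with $F$ of the
following form: for each $k\le m$ and each $\lambda$, it contains
$n_{k,\lambda}$ elements $\ell^{m-k}s$ with $s\in R_k$ and $v(s)=\lambda$.

Consider the formal combination of invariant linear systems
\[
\cB_m\coloneqq\frac1{mN_m}\sum_{k\le m}\sum_\lambda
n_{k,\lambda}\,|F^\lambda R_k|.
\]
A valuation is evaluated on a linear system through its base ideal. We have
$v(\cB_m)=S_m(v)$. Moreover $\cB_m\sim_\bQ b_mH$, where
\[
b_m=\frac1{mN_m}\sum_{k\le m}k(N_k-N_{k-1})\longrightarrow\frac67.
\]

Let $w$ be any divisorial valuation. All its conjugates take the same value on
the invariant system $|F^\lambda R_k|$. Hence
$w(|F^\lambda R_k|)\le w^\GG(\ell^{m-k}s)$ for every $s\in F^\lambda R_k$.
Summing over the basis above, we find
\begin{equation}\label{eq:orbit}
w(\cB_m)\le S_m(w^\GG).
\end{equation}

\smallskip\noindent\emph{Step 2: its centers are small.}
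For each $m$, fix an equivariant log resolution of $X$ and of the base ideals
occurring in $\cB_m$. Let $\cW_m$ be the finite set of prime divisors on it that
are exceptional or appear in these ideals. For large $m$ we have $S_m(v)>0$, and
the log canonical threshold of $\cB_m$ is
\[
c_m=\min_{w\in\cW_m}\frac{A(w)}{w(\cB_m)}\le\frac{A(v)}{S_m(v)}.
\]
In particular $\limsup c_m\le3$.

Since $\kappa<7/9$, we can choose $\theta$ with $\frac37\kappa<\theta<\frac13$.
Apply Proposition~\ref{prop:large} to the members of $\bigcup_m\cW_m$ whose
centers have dimension at least $4$. Fix $m\ge m_0$ so large that
\[
c_m<1/\theta\qquad\text{and}\qquad c_mb_m<13/5.
\]
The second condition can be met because $18/7<13/5$. If $w\in\cW_m$ has a center
of dimension at least $4$, then \eqref{eq:orbit} gives
\[
c_m\,w(\cB_m)\le c_m\theta A(w)<A(w).
\]
Thus every member of $\cW_m$ that computes $c_m$ has a center of dimension at
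most $3$.

\smallskip\noindent\emph{Step 3: the minimal center.}
In $c_m\cB_m$, replace each linear system by the average of a large number of
general members. This gives an effective $\bQ$-divisor $D\sim_\bQ c_mb_mH$ such
that $(X,D)$ is log canonical and not klt. By Bertini's theorem on the log
resolution, its log canonical centers are the images of the strata of the union
of the members of $\cW_m$ that compute $c_m$. They have dimension at most $3$,
and $\GG$ permutes them.

We have $K_X+D\sim_\bQ-cH$ with $c=3-c_mb_m>2/5$. A log canonical Fano pair that
is not klt has a unique minimal log canonical center \cite[Theorem~6.6]{Amb}.
Let $Z$ be that center; it is $\GG$-invariant by uniqueness. By Kawamata's
subadjunction, in the form of \cite[Theorem~4.1]{FG}, the variety $Z$ is normal
and carries a klt pair $(Z,\Delta)$ with
\[
K_Z+\Delta\sim_\bQ(K_X+D)|_Z\sim_\bQ-cH.
\]
This contradicts Proposition~\ref{prop:small}.
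\end{proof}

Let $\cU^{\mathrm K}\subset\cU$ be the set of trivectors whose Peskine variety
is a K-stable Fano variety.

\begin{corollary}\label{cor:general}
The set $\cU^{\mathrm K}$ is Zariski open and dense in $\bP(\bw3V^\vee)$. For
every $d$ satisfying \eqref{eq:disc}, it contains a dense open subset of the
locus of trivectors of discriminant $d$. In particular, a general Peskine
sixfold admits a K\"ahler--Einstein metric.
\end{corollary}
\begin{proof}
The family over $\cU$ is flat with Gorenstein fibers. Having canonical
singularities is an open condition in such a family \cite{Elk}, and so is
K-stability \cite{BL,LXZ}. Hence $\cU^{\mathrm K}$ is open. It contains
$[\sigma_0]$ by Proposition~\ref{prop:stable}.

The divisor $\cD_d$ is irreducible \cite[Proposition~4.1]{DM}. By
Theorem~\ref{thm:song}, the locus of trivectors of discriminant $d$ is then
irreducible and contains $[\sigma_0]$. Its intersection with $\cU^{\mathrm K}$
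is therefore dense in it. The last assertion follows from the
Yau--Tian--Donaldson correspondence (see \cite{LXZ}).
\end{proof}

\section{The K-moduli component}

It remains to check that a small deformation of a Peskine variety is again a
Peskine variety, and that the trivector can be recovered from it.

\begin{proposition}\label{prop:hilb}
The morphism $\cU\to\Hilb(\bP(V))$ given by $[\sigma]\mapsto[X_\sigma]$ is an
open immersion.
\end{proposition}
\begin{proof}
Write \eqref{eq:BE} as $0\to E_2\xrightarrow{\psi}E_1\xrightarrow{\sigma}
E_0\to\cI\to0$. The Euler sequence shows that each $E_i$ is simple with
$\Ext^1(E_i,E_i)=0$, and that
\begin{equation}\label{eq:ext}
\Ext^q(E_i,E_j)=0\quad\text{for }i<j\text{ and }1\le q\le3.
\end{equation}
The space $\Hom(E_1,E_0)=H^0(\cQ^\vee\otimes\cQ^\vee(1))$ consists of the
trilinear forms $\tau(x,y,z)$ on $V$ that vanish when $y=x$ or $z=x$. It is
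therefore $\bw3V^\vee$, of dimension $120$.

Suppose that $X_\sigma=X_{\sigma'}$. By \eqref{eq:ext}, the identity of $\cI$
lifts to a map between the two resolutions. Its components on $E_0$ and $E_1$
are scalars, the first of them nonzero, so $[\sigma]=[\sigma']$. Thus the
morphism is injective.

The same vanishings show that each class in $\Ext^1(\cI,\cI)$ is represented by
a pair
\[
(\sigma',\psi')\in\Hom(E_1,E_0)\oplus\Hom(E_2,E_1)
\quad\text{with}\quad\sigma'\psi+\sigma\psi'=0.
\]
By exactness of \eqref{eq:BE}, the map $\sigma'$ determines $\psi'$ up to adding
a multiple of $\psi$. The pairs $(\sigma,0)$ and $(0,\psi)$ are coboundaries.
Hence $\dim\Ext^1(\cI,\cI)\le120+1-2=119$.

The tangent space $\Hom(\cI,\cO_{X_\sigma})$ of the Hilbert scheme injects into
$\Ext^1(\cI,\cI)$, because $\Hom(\cI,\cI)=\Hom(\cI,\cO)=\bC$. Since
$\dim\cU=119$, the Hilbert scheme is smooth of dimension $119$ along the image
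of $\cU$. An injective morphism between smooth complex varieties of the same
dimension is an open immersion.
\end{proof}

\begin{corollary}\label{cor:moduli}
The quotient $\cU^{\mathrm K}/\PGL(V)$ is an open subset of the K-moduli space
of Fano sixfolds of anticanonical volume $3^6\cdot15$. Its closure is an
irreducible component of dimension $20$, birational to $\cM_{22}^{(2)}$.
\end{corollary}
\begin{proof}
Let $[\sigma]\in\cU^{\mathrm K}$. The Picard group of a klt Fano variety is
torsion-free, so $H$ is the only line bundle on $X_\sigma$ with
$3H=-K_{X_\sigma}$. By Kawamata--Viehweg vanishing, $H$ extends uniquely to any
small deformation of $X_\sigma$, and its sections extend as well. Together with
Proposition~\ref{prop:hilb}, this identifies $[\cU^{\mathrm K}/\PGL(V)]$ with an
open substack of the stack of K-stable Fano varieties. Its coarse space is thus
open in the K-moduli space. It is irreducible of dimension $119-99=20$, and it
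is birational to $\cM_{22}^{(2)}$ by Theorem~\ref{thm:song}(3).
\end{proof}

\appendix

\section{Characters of \texorpdfstring{$\GG$}{G}}\label{sec:appendix}

The group $\GG$ has order $660$. It has one class of elements of each of the
orders $2$, $3$ and $6$, of sizes $55$, $110$ and $110$. It also has two classes
of order $5$, and two classes of order $11$ of size $60$ each. The full
character table can be found in \cite[Appendix~B]{Song}.

For a character $\chi$, let $\chi_n$ be its value on the elements of order
$n\in\{1,2,3,6\}$, and let $\chi_{11}$ be the \emph{sum} of its values on the
two classes of order $11$. The character of $V$ vanishes on the elements of
order $5$ and equals $-1$ on those of order $11$. So the multiplicity of $V$ in
$\chi$ is
\begin{equation}\label{eq:mult}
\tfrac1{66}\big(\chi_1-11\chi_2+11\chi_3+11\chi_6-6\chi_{11}\big).
\end{equation}

\begin{table}[ht]
\def\arraystretch{1.3}
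$\begin{array}{|r|rrrrr|}
\hline
&\chi_1&\chi_2&\chi_3&\chi_6&\chi_{11}\\
\hline
V&10&-2&1&1&-2\\
\hline
V_5&5&1&-1&1&-1\\
\Sym^2V_5,\ \bw2U_6&15&3&0&0&-3\\
\Sym^3V_5&35&3&2&0&4\\
\Sym^4V_5&70&6&-2&0&-3\\
\hline
W&10&2&1&-1&-2\\
\Sym^2W&55&7&1&1&0\\
\hline
\end{array}$
\medskip
\caption{\label{tbl:char}Some characters of $\GG$}
\end{table}

\begin{lemma}\label{lemma:char}
The representation $V$ does not occur in $\Sym^eV_5$ or its dual for $e\le4$,
nor in $\Sym^eW$ for $e\le2$.
\end{lemma}
\begin{proof}
For $g$ of order $2$, $3$, $6$ and $11$, the series
$\sum_e\operatorname{tr}(g\mid\Sym^eV_5)\,t^e$ equals respectively
\[
\frac1{(1-t)(1-t^2)^2},\qquad\frac{1-t}{(1-t^3)^2},\qquad\frac{1+t}{1-t^6},
\qquad\frac1{1-\beta t-t^2+t^3+\bar\beta t^4-t^5},
\]
where $\beta=\frac12(-1\pm\sqrt{-11})$. The last series begins with
\[
1+\beta t-(\beta+2)t^2+2t^3+(\beta-1)t^4.
\]
This gives the rows of Table~\ref{tbl:char} for the symmetric powers of $V_5$,
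and they are unchanged by duality. The last row follows from the formula
$\frac12(\chi(g)^2+\chi(g^2))$ for a symmetric square. The expression
\eqref{eq:mult} vanishes on every row except the first.
\end{proof}

\end{document}
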